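# A cavity formula for the Page curve of matchgate circuits with an interacting layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ fermionic modes that undergo a Haar-random Gaussian (matchgate) unitary, a layer of $\Theta(N)$ arbitrary parity-preserving local gates, and a second Haar-random Gaussian unitary. We prove that the mean von Neumann entropy per mode of a fraction $r$ of the modes converges. The limit is given by a variational formula in which a single gate is coupled to two Gaussian baths. This extends the Page curve of free fermions to a positive density of interactions of any strength. The same formula covers the products of magic states used in Fermion Sampling. The proof uses no replicas. It combines an interpolation and a cavity computation with a central limit theorem in the presence of quantum side information.

## 1 Introduction

The mean entanglement entropy of a random state, as a function of subsystem size, is a basic benchmark for many-body dynamics. In a uniformly random pure state of $N$ modes, a subsystem $A$ containing a fraction $r\le 1/2$ of the modes has mean entropy $rN\ln2+O(1)$ [1]. In a random fermionic Gaussian state the entropy is smaller by an extensive amount [2–4]:
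$$\lim_{N\to\infty}\frac1N\,\mathbb E S_A=r\ln2-r-(1-r)\ln(1-r).\tag{1.1}$$
Gaussian unitaries become computationally universal when supplied with non-Gaussian gates or input states [5], and such inputs underlie the Fermion Sampling proposal [6]. We ask what replaces (1.1) when these resources are present at positive density.

We study the state
$$|\psi\rangle=U_2\,(G_1\otimes\cdots\otimes G_n)\,U_1|0\rangle,\qquad N=\ell n.\tag{1.2}$$
Here $U_1,U_2$ are Gaussian unitaries implementing independent Haar elements of $O(2N)$, and each $G_i$ is a parity-preserving gate on $\ell$ modes. We also study product states of non-Gaussian blocks scrambled by $U_2$.

The derivations of (1.1) compute the entropy from a random covariance matrix, which is impossible for (1.2). For circuits restricted to Clifford gates, Paviglianiti et al. [7] observed numerically that the Page curve crosses over when the number of non-Gaussian gates is proportional to $N$, and they asked for an analytic framework in the presence of doping. Tirrito et al. [8] developed a statistical-mechanical description of such circuits, and they turn to the Rényi-2 entropy once the Clifford structure is broken. The matchgate commutant [9–11] gives access to integer moments, and Ballar Trigueros et al. [12] used it to bound the doping needed to form a 2-design. These methods do not determine the von Neumann entropy between the Gaussian and generic regimes. We know of no earlier proof that its density converges for (1.2) or for magic inputs.

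We prove convergence and identify the limit. An interpolation in the spirit of Guerra [13] gives one bound, and the Aizenman–Sims–Starr scheme [14] gives the other. As in Barbier, Ko and Rahman [15], the cavity increment is split between two indices that grow together, here the number of gates and the size of the subsystem.

Both bounds rest on a conditional central limit theorem. Its classical counterpart is used by Reeves and Pfister [16] for linear estimation. Unconditional fermionic central limit and de Finetti theorems go back to [17, 18]. To condition on a quantum system, we work with correlations in modular time. We decorrelate them by a pigeonhole argument of pinning type [19], applied to the resolvent estimate of Carlen and Vershynina [20].

Our result concerns one interacting layer, which may itself be a local circuit of any fixed depth. It does not cover the protocol of [12], where a fresh Gaussian unitary follows every gate.

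## 2 Setting and main results

### 2.1 The circuit and the single-block potential

For a Euclidean space $V$, let $\mathrm{Cl}(V)$ be the complex Clifford algebra generated by self-adjoint elements $v\in V$ with $vw+wv=2\langle v,w\rangle$. Let $\tau$ be its normalized trace. We call unit vectors *legs*. They are the Majorana operators, and $N$ modes have $2N$ orthonormal legs.

A *state* is an even positive element $\sigma$ with $\tau(\sigma)=1$. It is *faithful* if it is invertible. States on orthogonal spaces commute, and their product is the product state. The marginal on a subspace $V'$ is the $\tau$-orthogonal projection onto $\mathrm{Cl}(V')$. We work with the *entropy deficit*
$$D(\sigma):=\tau(\sigma\ln\sigma),$$
so that a state of $N$ modes has entropy $N\ln2-D(\sigma)$. For orthogonal legs $c,c'$, put
$$\mathsf T_c\sigma:=\tfrac12(\sigma+c\sigma c),\qquad \mathsf M_{c,c'}\sigma:=\tfrac12\big(\sigma+(icc')\sigma(icc')\big).$$
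The first map *discards* $c$, that is, takes the marginal on $c^\perp$. The second *measures* $icc'$ and retains the outcome.

We use two standard facts, where $h_2$ is the binary entropy.

- **(F1)** For any density matrices, $0\le\sum_ip_iD(\sigma_i)-D(\sum_ip_i\sigma_i)\le-\sum_ip_i\ln p_i$. In particular, $\mathsf T_c$ and $\mathsf M_{c,c'}$ lower $D$ by an amount in $[0,\ln2]$.
- **(F2)** Suppose two states on $V'\oplus V''$ have the same marginal on $V''$, and $\tau|\sigma-\sigma'|\le2x\le2$. Then $|D(\sigma)-D(\sigma')|\le x(\dim V'+1)\ln2+(1+x)h_2\big(x/(1+x)\big)$. This is [21, Lemma 2], after padding both spaces to even dimension and applying a Jordan–Wigner transformation.

A state is *Gaussian* if it has the form $\prod_l(1+\lambda_l\,id_ld_l')$ with orthonormal legs $d_l,d_l'$. It obeys Wick's rule and is determined by its antisymmetric covariance matrix $\Gamma_{\alpha\beta}=\tau(\sigma\,ic_\alpha c_\beta)$, $\alpha\ne\beta$.

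A *source* $\gamma$ is a faithful Gaussian state on $\mathbb Rc\oplus R$. The leg $c$ is its *port*, and the space $R$, of any finite dimension, is its *memory*. We write $\gamma_R$ for the marginal on the memory. For sources $\gamma,\gamma'$ with ports $c,c'$, define
$$\delta(\gamma):=D(\gamma)-D(\gamma_R),\qquad \mu(\gamma,\gamma'):=D\big(\mathsf M_{c,c'}(\gamma\gamma')\big)-D(\gamma_R)-D(\gamma_R').$$

Fix $r\in(0,1)$. A leg can be coupled to a fresh copy of a source with port $c$ in two ways, by a joint measurement or by mixing:
$$\mathsf B_\gamma^{e}\sigma:=\mathsf M_{e,c}(\sigma\gamma),\qquad \mathsf S_\eta^{f}\sigma:=\mathsf T_{\sqrt{1-r}\,f-\sqrt r\,c}(\sigma\eta).$$
The second map retains the leg $\sqrt r\,f+\sqrt{1-r}\,c$.

A *block* is a state $\rho$ on legs $e_1,\dots,e_a,f_1,\dots,f_b$, with $a$ even. For a law $\pi$ on blocks, define the *potential* $\Phi_\pi$ by
$$\Psi_\rho(\gamma,\eta):=D\Big(\prod_{i\le a}\mathsf B_\gamma^{e_i}\prod_{j\le b}\mathsf S_\eta^{f_j}\,\rho\Big)-aD(\gamma_R)-bD(\eta_R),$$
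$$\Phi_\pi(\gamma,\eta):=\mathbb E_{\rho\sim\pi}\Psi_\rho(\gamma,\eta)-\frac a2\,\mu(\gamma,\gamma)-b(1-r)\,\delta(\eta).\tag{2.1}$$
By (F1), $0\le\Psi_\rho\le(2a+b)\ln2$. A parity-preserving gate $G$ acting on $f_1,\dots,f_{2\ell}$ is represented by its Choi state, the block
$$\rho_G:=G\prod_{j\le2\ell}(1+ie_jf_j)\,G^\dagger .$$

**Theorem 2.1 (Page curve with an interacting layer).** *Fix $\ell\ge1$ and let $N=\ell n$. Let $A$ consist of $N_A$ modes, with $N_A/N\to r\in(0,1)$. Consider either of the following ensembles.*

1. *The state (1.2), with i.i.d. parity-preserving gates $G_i$. Here $a=b=2\ell$ and $\pi$ is the law of $\rho_{G_1}$.*
2. *The state $U_2\,\rho_1\cdots\rho_n\,U_2^\dagger$, where the $\rho_i$ are i.i.d. states of $\ell$ modes, pure or mixed, with law $\pi$. Here $a=0$ and $b=2\ell$.*

*Then*
$$\lim_{n\to\infty}\frac1N\,\mathbb E S_A=r\ln2-\frac1\ell\,\sup_{\gamma,\eta}\Phi_\pi(\gamma,\eta),\tag{2.2}$$
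*where the supremum is over pairs of sources.*

We make three comments.

1. The law of the gates is arbitrary. It may place a fixed gate with probability $\alpha$ and the identity otherwise. Since $\Phi_\pi$ is affine in $\pi$, the entropy density is then concave in the doping density $\alpha$.
2. The formula involves a single non-Gaussian block. The source $\gamma$ stands for the rest of the circuit as seen from an input of the gate, and $\eta$ for the rest as seen from an output.
3. We do not evaluate the supremum in closed form for non-Gaussian blocks. For the identity gate it reproduces (1.1), as shown in Appendix A.

**Corollary 2.2.** *(i) For any gates on $\ell$ modes, the limit in (2.2) is at most $r\ln2-r^{4\ell}/(16\ell^2)$. Thus one layer always misses Page's value by an extensive amount.*

*(ii) Replace the layer in (1.2) by a brickwork circuit of fixed depth $d$ on a chain, with i.i.d. parity-preserving two-mode gates. Then $\mathbb ES_A/N$ converges. For even $\ell$, the limit is within $O(d^2/\ell)$ of (2.2) evaluated for the brickwork circuit on $\ell$ modes.*

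### 2.2 Reduction of random legs to Gaussian sources

Let $\bar\sigma$ be a random faithful state on $\mathbb R^J\oplus\mathbb R^K\oplus Z$. Assume that its law is invariant under $O(J)\times O(K)$, and that
$$c\bar\sigma c\le\kappa\bar\sigma\quad\text{for every leg }c\in\mathbb R^J\cup\mathbb R^K.\tag{2.3}$$
Let $j\le J$ and $k\le K$ be random integers, independent of each other and of $\bar\sigma$, each taking no value with probability more than $\varepsilon$. We call the marginal $\sigma$ of $\bar\sigma$ on $\mathbb R^j\oplus\mathbb R^k\oplus Z$ a *$(\kappa,\varepsilon)$-cavity state*.

Fix $q$, and call the first $q$ basis legs of $\mathbb R^J$ and of $\mathbb R^K$ *designated*. A *local operation* $\mathsf N$ first multiplies $\sigma$ by a fixed faithful ancilla state $\zeta$. It then applies finitely many maps $\mathsf T$ and $\mathsf M$ to legs in the span of the designated and ancilla legs. Its increment is
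$$I_{\mathsf N}(\sigma):=D(\mathsf N\sigma)-D(\sigma).$$
A *local functional* $\mathcal F$ is a constant plus a finite linear combination of increments, in which the ancilla state may be averaged over a law. It is bounded, by (F1). On the event $\min(j,k)<q$, of probability at most $2q\varepsilon$, we assign it any bounded value.

Write $\gamma^q\eta^q$ for the product of $q$ copies of each source, with the ports as the two families of designated legs.

**Theorem 2.3 (Conditional central limit theorem).** *Fix $\kappa$ and a local functional $\mathcal F$. As $\varepsilon\to0$, uniformly over all $(\kappa,\varepsilon)$-cavity states,*
$$\mathbb E\mathcal F(\sigma)\le\sup_{\gamma,\eta}\mathcal F(\gamma^q\eta^q)+o_\varepsilon(1).$$

No product structure is assumed, and the dimension of $Z$ is arbitrary. The proof is in Section 4.

### 2.3 Matching bounds from interpolation and from the cavity method

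Both cases of Theorem 2.1 reduce to the following problem. Take $n$ independent blocks with law $\pi$. Let $(x_i)_{i\le an}$ and $(y_i)_{i\le bn}$ be independent Haar orthonormal bases of the spans of the $e$-legs and of the $f$-legs. Measure the pairs $(x_1,x_2),(x_3,x_4),\dots$ and discard $y_i$ for $i>k$. Let $\mathcal D_n(k)$ be the mean deficit of the resulting state.

Suppose that $k_n/(bn)\to r$.

**Proposition 2.4 (Deficit lower bound).** *For all sources $\gamma,\eta$, we have $\liminf_n\mathcal D_n(k_n)/n\ge\Phi_\pi(\gamma,\eta)$.*

**Proposition 2.5 (Deficit upper bound).** *We have $\limsup_n\mathcal D_n(k_n)/n\le\sup_{\gamma,\eta}\Phi_\pi(\gamma,\eta)$.*

The lower bound couples the legs to sources one at a time. Theorem 2.3 reduces each step to a Gaussian inequality, which we prove in Section 3. The upper bound adds the blocks one at a time, and Theorem 2.3 turns the increment into the potential. Section 5 contains both arguments.

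## 3 Entropy inequalities for Gaussian sources

Write the covariance of a source as $\begin{pmatrix}0&v^\intercal\\-v&\Gamma_R\end{pmatrix}$, and define its *Green function*
$$g(z):=v^\intercal(z+i\Gamma_R)^{-1}v=z\,v^\intercal(z^2+\Gamma_R^2)^{-1}v,\qquad z\ge1.$$
This function is nonnegative and nonincreasing. Faithfulness gives $g(1)<1$, by the Schur complement formula. Let $\eta'*\eta$ denote the source obtained by applying $\mathsf S_\eta$ to the port of $\eta'$, with the retained leg as its port.

**Lemma 3.1.** *If $\gamma,\gamma'$ have Green functions $g,g'$, then*
$$\delta(\gamma)=-\frac12\int_1^\infty\ln\Big(1-\frac{g}{z}\Big)dz,\qquad \mu(\gamma,\gamma')=-\frac12\int_1^\infty\ln(1-gg')\,dz.\tag{3.1}$$
*Consequently, for all sources,*
$$2\mu(\gamma,\gamma')\le\mu(\gamma,\gamma)+\mu(\gamma',\gamma'),\qquad \delta(\eta'*\eta)\le r\,\delta(\eta')+(1-r)\,\delta(\eta).\tag{3.2}$$

*Proof.* We have
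$$D(1+\lambda\,idd')=\sum_{p\ge1}\frac{\lambda^{2p}}{2p(2p-1)}=-\frac12\int_1^\infty\ln\Big(1-\frac{\lambda^2}{z^2}\Big)dz.$$
Hence every Gaussian state has deficit $-\frac12\int_1^\infty\ln\det(1+i\Gamma/z)\,dz$. Taking the Schur complement of $z+i\Gamma_R$ gives the formula for $\delta$.

The two outcomes of measuring $icc'$ in $\gamma\gamma'$ are equally likely. Given either outcome, the memories are in a Gaussian state [22]. By Wick's rule, its covariance has diagonal blocks $\Gamma_R,\Gamma_R'$ and off-diagonal block $\pm vv'^\intercal$. This rank-one block multiplies the determinant by $1-gg'$, which gives the formula for $\mu$.

The first inequality in (3.2) follows from $(1-gg')^2\ge(1-g^2)(1-g'^2)$. For the second, the memory of $\eta'*\eta$ has block-diagonal covariance, and its vector $v$ is $(\sqrt r\,v',\sqrt{1-r}\,v)$. Its Green function is therefore $rg'+(1-r)g$, where $g',g$ now belong to $\eta',\eta$. Convexity of $-\ln$ completes the proof. ∎

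## 4 The conditional central limit theorem

For a faithful state $\sigma$, write
$$\langle X\rangle:=\tau(\sigma X),\qquad \|X\|_\sigma:=\langle X^\dagger X\rangle^{1/2},\qquad X(t):=\sigma^{it}X\sigma^{-it}.$$
A *word* is a product $c_{i_1}(t_1)\cdots c_{i_p}(t_p)$ of modular translates of legs. We first show that expectations of words determine the entropy increments, and then identify these expectations.

### 4.1 Entropy increments from modular correlations

**Lemma 4.1.** *Let $(\sigma_n)$ and $(\sigma_n')$ be sequences of random faithful states. Suppose that, for every word $X$ in the designated legs, $\mathbb E\langle X\rangle$ has the same limit along both sequences. Then $\mathbb EI_{\mathsf N}(\sigma_n)-\mathbb EI_{\mathsf N}(\sigma_n')\to0$ for every local operation $\mathsf N$.*

*Proof.* Write $\mathsf N\sigma=\frac1m\sum_{i\le m}W_i\sigma\zeta W_i^\dagger$, with unitaries $W_i$ in the algebra of the designated and ancilla legs. Work in $M_m\otimes\mathrm{Cl}$ with the trace $\operatorname{tr}=\operatorname{Tr}\otimes\tau$. Put $\Sigma:=1\otimes\sigma\zeta$, and let $P$ be the projection $(W_i^\dagger W_j/m)_{i,j}$. Then $A_0:=\Sigma^{1/2}P\Sigma^{1/2}$ has the same nonzero spectrum as $\mathsf N\sigma$.

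For $\beta\in(0,1)$, set
$$X:=1-(1-\beta)P-\beta/m,\qquad A:=\Sigma^{1/2}(1-X)\Sigma^{1/2}=(1-\beta)A_0+\beta\Sigma/m.$$
Then $0\le X\le1-\beta/m$. The diagonal blocks of $1-X$ equal $1/m$, so $\operatorname{tr}A=1$ and $\operatorname{tr}A\ln\Sigma=D(\sigma\zeta)$. Using (F1) and $|D(\mathsf N\sigma)-D(\sigma\zeta)|\le\ln m$, we obtain
$$\mathcal R:=\operatorname{tr}(A\ln A-A\ln\Sigma-A+\Sigma)=I_{\mathsf N}(\sigma)-D(\zeta)+m-1+o_\beta(1),\tag{4.1}$$
uniformly in $\sigma$. It suffices to treat $\mathcal R$ for fixed $\beta$.

Let $\Sigma_s:=\Sigma(\Sigma+s)^{-1}$ and $Y_s:=\Sigma_s^{1/2}X\Sigma_s^{1/2}$. Apply the scalar identity
$$u\ln\frac uw-u+w=\int_0^\infty\Big(\frac{u-w}{w+s}-\ln\frac{u+s}{w+s}\Big)ds$$
to pairs of eigenvalues of $A$ and $\Sigma$. Since $A+s=(\Sigma+s)^{1/2}(1-Y_s)(\Sigma+s)^{1/2}$, this gives
$$\mathcal R=\int_0^\infty\operatorname{tr}\big(-Y_s-\ln(1-Y_s)\big)ds=\sum_{p\ge2}\frac{T_p}p,\qquad T_p:=\int_0^\infty\operatorname{tr}Y_s^p\,ds.$$
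All terms are nonnegative, and $T_p\le(1-\beta/m)^{p-2}T_2\le2(1-\beta/m)^{p-2}\mathcal R$. As $\mathcal R$ is bounded by (4.1), the series converges uniformly in $\sigma$. It therefore suffices to treat one $T_p$.

In an eigenbasis of $\Sigma$, up to the normalization of the trace,
$$T_p=\sum_{i_1,\dots,i_p}X_{i_1i_2}\cdots X_{i_pi_1}H(\lambda_{i_1},\dots,\lambda_{i_p}),\qquad H:=\int_0^\infty\prod_{l=1}^p\frac{\lambda_l}{\lambda_l+s}\,ds.$$
By cyclic symmetry we may replace $H$ by $\lambda_1h$, where $h:=pH/\sum_l\lambda_l$. The function $h$ depends only on the $p-1$ variables $\ln(\lambda_l/\lambda_1)$.

Keeping only the two extreme factors in $H$ gives $H\le(\lambda_{\min}\lambda_{\max})^{1/2}$, so $h\le p(\lambda_{\min}/\lambda_{\max})^{1/2}$. Each derivative of $h$ in the logarithmic variables is bounded by a constant times $h$. Thus $h$ is a Schwartz function, and Fourier inversion gives
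$$T_p=\int_{\mathbb R^{p-1}}\hat h(t_2,\dots,t_p)\operatorname{tr}\big(\Sigma\,X(s_1)\cdots X(s_p)\big)\,dt.$$
Here $\hat h\in L^1$, $s_1=0$, $s_l=t_2+\dots+t_l$ and $X(s)=\Sigma^{is}X\Sigma^{-is}$.

Expand $X$ in monomials of the designated legs, with coefficients in $M_m\otimes\mathrm{Cl}(\text{ancilla})$. The states $\sigma$ and $\zeta$ are even, so each commutes with the other's algebra. The last trace is therefore a finite combination of expectations of words, with bounded coefficients that do not depend on $\sigma$. Dominated convergence completes the proof. ∎

### 4.2 Asymptotic anticommutation

Let $\Delta Y:=\sigma Y\sigma^{-1}$ act on $L^2(\tau)$, and let $m_X$ be the spectral measure of $\ln\Delta$ in the vector $X\sigma^{1/2}$. Its Fourier transform is $\langle X^\dagger X(t)\rangle$. Computing in an eigenbasis of $\sigma$ gives the KMS relation
$$m_{X^\dagger}(-d\omega)=e^{\omega}m_X(d\omega).\tag{4.2}$$

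Now let $\sigma$ be a cavity state and $c$ a leg in $\mathbb R^j\cup\mathbb R^k$. Marginals inherit (2.3), so $\sigma_c:=c\sigma c\le\kappa\sigma$, and hence $c(t)\sigma c(t)\le\kappa\sigma$. Moreover,
$$\int e^{\omega}dm_c=1,\qquad \int e^{-\omega}dm_c=\tau(\sigma_c\sigma^{-1}\sigma_c)\le\kappa.$$
Therefore, for every $X$,
$$\|Xc(t)\|_\sigma\le\sqrt\kappa\,\|X\|_\sigma,\qquad \int e^{|\omega|}dm_c\le1+\kappa,\qquad \|c(t)-c(s)\|_\sigma\le C_\kappa|t-s|.\tag{4.3}$$

**Lemma 4.2.** *Fix $\kappa$ and $t$. For distinct designated legs $c,u$, we have $\mathbb E\|c(t)u+uc(t)\|_\sigma^2\to0$ as $\varepsilon\to0$, uniformly over cavity states.*

*Proof.* Let $\sigma':=\mathsf T_u\sigma$, and let $\Delta'$ be its modular operator on $\mathrm{Cl}(u^\perp)$. The map $V:Y\sigma'^{1/2}\mapsto Y\sigma^{1/2}$, for $Y\in\mathrm{Cl}(u^\perp)$, is an isometry with $V^\dagger\Delta V=\Delta'$. Put $\xi:=c\sigma'^{1/2}$. For $\lambda>0$, let
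$$w:=(\Delta+\lambda)^{-1}V\xi-V(\Delta'+\lambda)^{-1}\xi.$$
Expanding the square, as in [20], gives
$$\lambda\|w\|^2\le\langle w,(\Delta+\lambda)w\rangle=\chi(\sigma)-\chi(\sigma'),\qquad \chi(\sigma):=\int\frac{dm_c(\omega)}{e^\omega+\lambda}\in[0,1/\lambda].\tag{4.4}$$

Suppose that $u$ belongs to the first family; the other case is identical. By rotation invariance we may take $c$ to be the first leg of its family and $u$ to be the $j$th leg. Given $\bar\sigma$ and $k$, the differences in (4.4) are nonnegative and telescope in $j$. No value of $j$ has probability above $\varepsilon$, so $\mathbb E\|w\|^2\le\varepsilon/\lambda^2$.

The functions $(x+\lambda)^{-1}$, $\lambda>0$, span a dense subspace of $C_0([0,\infty))$. Hence $\mathbb E\|f(\Delta)V\xi-Vf(\Delta')\xi\|^2\to0$ for each $f$ in this space. The exponential moment bound in (4.3) holds for both $\sigma$ and $\sigma'$, so a cutoff extends the convergence to $f(x)=x^{it}$. In other words,
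$$\mathbb E\|c(t)-c'(t)\|_\sigma^2\to0,\qquad c'(t):=\sigma'^{it}c\,\sigma'^{-it}.$$
The element $c'(t)$ is odd and lies in $\mathrm{Cl}(u^\perp)$, so it anticommutes with $u$. By (4.3),
$$\|c(t)u+uc(t)\|_\sigma\le(1+\sqrt\kappa)\|c(t)-c'(t)\|_\sigma.\qquad∎$$

### 4.3 Proof of Theorem 2.3

Suppose that the theorem fails by a fixed amount along cavity states $\sigma_n$ with $\varepsilon_n\to0$. Denote the basis legs of the two families by $c_i^\nu$, with $\nu\in\{1,2\}$. Any fixed number of them is present with probability tending to one.

*Step 1: the limit state.* By (4.3), the functions $\mathbb E\langle\text{word}\rangle$ are bounded and uniformly Lipschitz in the times. Along a subsequence they converge to a positive functional $\varphi$ on the algebra of all words. Its GNS representation acts on a separable Hilbert space with cyclic vector $\Omega$. The generators $c_i^\nu(t)$ are self-adjoint unitaries. Let $\mathcal M$ be the von Neumann algebra they generate.

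By (4.3), right multiplication by a generator is a bounded operator. These operators commute with $\mathcal M$ and have $\Omega$ as a cyclic vector, so $\Omega$ is separating for $\mathcal M$. Lemma 4.2 and invariance under time shifts therefore give operator identities: generators with different labels $(\nu,i)$ anticommute at all times. In addition, $\varphi$ is invariant under orthogonal transformations of finitely many legs within one family.

The time shift is implemented by a strongly continuous unitary group fixing $\Omega$. We define $m_X$ using its generator. Test (4.2) against compactly supported continuous functions. The relation passes to the limit for combinations of words, by Lévy's continuity theorem, and then to all $X\in\mathcal M$, by strong-$*$ density.

If $C\in\mathcal M$ is central and self-adjoint, then $\varphi(CC(t))$ is real, so $m_C$ is symmetric. With (4.2), this forces $m_C$ to be supported at $0$. Thus the centre of $\mathcal M$ is fixed by the time shift.

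*Step 2: Wick's rule.* Fix $\nu,s,t$. The unitaries $c_i^\nu(s)c_i^\nu(t)$, $i\ge1$, are exchangeable under $\varphi$. Their averages over finite index sets $I,I'$, applied to $\Omega$, are therefore at squared distance $O(1/|I|+1/|I'|)$. Since $\Omega$ is separating, the averages converge strongly as $|I|\to\infty$ to an operator $Q^\nu(s,t)$. This operator is central, because all but one of the averaged terms commute with any given generator.

Take a word with times $t_1,\dots,t_p$. By rotation invariance, its expectation is unchanged if each leg is replaced by a normalized sum of $M$ legs of the same family, with disjoint sets used for distinct legs. Expand the sums. Terms in which some new leg occurs an odd number of times vanish, by invariance under sign changes. Terms in which some leg occurs four or more times contribute $O(1/M)$. In the remaining terms, anticommutation brings paired factors together. Letting $M\to\infty$ gives
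$$\varphi(\text{word})=\sum_{\mathfrak p}\operatorname{sgn}(\mathfrak p)\,\varphi\Big(\prod_{(l<l')\in\mathfrak p}Q^{\nu_l}(t_l,t_{l'})\Big).\tag{4.5}$$
The sum is over pairings that match only factors carrying the same leg.

*Step 3: approximation by sources.* Let $\mathcal Z$ be the abelian von Neumann algebra generated by the operators $Q^\nu(s,t)$. Choose refining finite partitions of unity $\mathcal P_n$ by nonzero projections that together generate $\mathcal Z$.

Finite permutations of legs fix $\varphi$ and $\mathcal Z$, and each $p\in\mathcal P_n$ is fixed by the time shift. Hence
$$\frac{\varphi(pQ^\nu(s,t))}{\varphi(p)}=\frac{\varphi(p\,c_1^\nu(s)c_1^\nu(t))}{\varphi(p)}=\int e^{i(t-s)\omega}m(d\omega),\qquad m:=\frac{m_{pc_1^\nu}}{\varphi(p)}.\tag{4.6}$$
Here $m$ is a probability measure satisfying $m(-d\omega)=e^\omega m(d\omega)$. Such a measure is determined by the law of $|\omega|$, which is arbitrary. It is therefore a weak limit of finitely supported measures with the same property.

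Each finitely supported measure of this kind, with atoms $\pm\omega_l$, is the spectral measure of the port of a source. Indeed, take
$$\gamma=\prod_l(1+\lambda_l\,id_ld_l'),\qquad \frac{1+\lambda_l}{1-\lambda_l}=e^{\omega_l},\qquad c=\sum_l m(\{\pm\omega_l\})^{1/2}d_l,$$
with memory $c^\perp$. We may thus choose sources $\gamma_p,\eta_p$ whose ports reproduce (4.6), for $\nu=1$ and $\nu=2$ respectively, to within $1/n$ when $|t-s|\le n$.

Let $\sigma_n'$ equal $\gamma_p^q\eta_p^q$ with probability $\varphi(p)$, for $p\in\mathcal P_n$. The modular flow of a Gaussian state acts linearly on legs, so its words obey Wick's rule. Up to $o(1)$, their mean expectations are therefore given by (4.5), with each $Q$ replaced by its conditional expectation given $\mathcal P_n$. By bounded martingale convergence, these tend to (4.5).

Lemma 4.1, with dominated convergence for any average over ancillas, now gives $\mathbb E\mathcal F(\sigma_n)-\mathbb E\mathcal F(\sigma_n')\to0$. But $\mathbb E\mathcal F(\sigma_n')\le\sup\mathcal F(\gamma^q\eta^q)$, a contradiction. ∎

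## 5 Computing the limit: interpolation and the cavity method

### 5.1 Preparing the cavity states

We may assume $a\ge2$. Indeed, adjoining two $e$-legs in the tracial state to a block with $a=0$ changes neither $\mathcal D_n$ nor $\Psi_\rho$. It subtracts $\mu(\gamma,\gamma)\ge0$ from the potential, and this term vanishes for a source without memory.

Next, for $\theta\in(0,1/2)$, apply the noise $\sigma\mapsto(1-\theta)\sigma+\theta c\sigma c$ to every leg of every block. The combined map multiplies each even monomial of degree $p$ by $(1-2\theta)^p$, so it is the same in every orthonormal basis.

In the bases $(x_i),(y_i)$, the noise commutes with all measurements and discards. By (F1), it changes $\mathcal D_n$ by at most $(a+b)n\,h_2(\theta)$. A noisy block is a mixture in which the original block has weight $(1-\theta)^{a+b}$. By (F1) and the bound on $\Psi_\rho$, the potential also changes by $o_\theta(1)$, uniformly in the sources. It thus suffices to prove Propositions 2.4 and 2.5 for noisy blocks.

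Noisy blocks are faithful. Consider any state obtained from them by couplings, measurements and discards, and a leg $c$ orthogonal to all legs acted upon. The state has the form $(1-\theta)\sigma'+\theta c\sigma'c$, so (2.3) holds with $\kappa=1/\theta$.

Finally, fix a large even integer $L$. Leave $L$ of the $x$-legs unmeasured, keep $j$ of them and discard the others, with $j$ uniform on $\{1,\dots,L\}$. Let $G_n(k)$ be the resulting mean deficit when $k$ of the $y$-legs are kept. Put
$$F_n:=\mathbb E\,G_n(k),\qquad k\sim\mathrm{Bin}(bn,r).$$
By (F1),
$$F_n=\mathcal D_n(k_n)+O(L)+o(n).\tag{5.1}$$

We write states in the Haar bases. Their laws are then invariant under rotations of the unmeasured $x$-legs and of the uncoupled $y$-legs. The states to which we apply Theorem 2.3 below are therefore $(1/\theta,1/L)$-cavity states for large $n$. The notation $o_L(1)$ denotes an error tending to zero as $L\to\infty$, uniformly in large $n$.

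### 5.2 Deficit lower bound: interpolation

*Proof of Proposition 2.4.* Modify the system defining $F_n$ as follows. Couple $2s$ of the formerly measured $x$-legs to copies of $\gamma$ through $\mathsf B_\gamma$. Couple $t$ of the $y$-legs to copies of $\eta$ through $\mathsf S_\eta$, and keep each other $y$-leg independently with probability $r$. Let $H(s,t)$ be the mean deficit minus $2sD(\gamma_R)+tD(\eta_R)$. Thus $H(0,0)=F_n$.

First increase $s$ from $0$ to $s_*:=(an-L)/2$. Let $\sigma$ be the state in which the next pair, relabelled $x_1,x_2$, is left unmeasured and kept. Then $H(s,0)-H(s+1,0)=\mathbb E\mathcal F_1(\sigma)$, where
$$\mathcal F_1:=I_{\mathsf M_{x_1,x_2}}-I_{\mathsf B_\gamma^{x_1}\mathsf B_\gamma^{x_2}}+2D(\gamma_R).$$
By (3.2), for all sources $\gamma',\eta'$,
$$\mathcal F_1(\gamma'^q\eta'^q)=\mu(\gamma',\gamma')-2\mu(\gamma',\gamma)\ge-\mu(\gamma,\gamma).$$
Theorem 2.3, applied to $-\mathcal F_1$, gives $H(s,0)-H(s+1,0)\ge-\mu(\gamma,\gamma)-o_L(1)$.

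Then increase $t$ from $0$ to $bn$. Let $\sigma$ be the state in which the next leg, relabelled $y_1$, is kept. Then $H(s_*,t)-H(s_*,t+1)=\mathbb E\mathcal F_2(\sigma)$, where
$$\mathcal F_2:=(1-r)I_{\mathsf T_{y_1}}-I_{\mathsf S_\eta^{y_1}}+D(\eta_R).$$
By (3.2),
$$\mathcal F_2(\gamma'^q\eta'^q)=r\,\delta(\eta')-\delta(\eta'*\eta)\ge-(1-r)\,\delta(\eta).$$
Theorem 2.3 applies while $bn-t\ge\sqrt n$. The remaining steps are bounded and contribute $O(\sqrt n)$ in total. Finally, couple the $L$ unmeasured legs to copies of $\gamma$, at cost $O(L)$.

Every leg is now coupled to a source. We claim that the deficit no longer depends on the two bases.

A product of copies of a Gaussian state is invariant under rotations that mix the copies, acting in the same way on the ports and on each memory leg. Rotating the copies of $\eta$ together with the $y_i$ therefore replaces $(y_i)$ by the original $f$-legs.

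For the $x$-legs, let $c_i$ be the ports of the copies of $\gamma$. Changing the sign of every leg in one copy fixes the state and reverses one measurement outcome. Hence all outcomes contribute equally to the deficit. The projection $\prod_i(1+ix_ic_i)/2$ onto the all-plus outcome is unchanged when $(x_i)$ and $(c_i)$ are rotated together. This proves the claim.

In the original bases the state is a product over blocks. Its mean deficit, less the memory terms, is $n\,\mathbb E\Psi_\rho(\gamma,\eta)$. Summing the steps gives
$$\liminf_nF_n/n\ge\Phi_\pi(\gamma,\eta)-o_L(1).$$
Use (5.1) and let $L\to\infty$. ∎

### 5.3 Deficit upper bound: adding one block

Let $\sigma$ be the $n$-block state in which $x_1,\dots,x_a$ are left unmeasured and kept, in addition to the $L$ unmeasured legs above, and $k$ of the $y$-legs are kept. Define two local operations:
$$\mathsf M\sigma:=\prod_{i\le a/2}\mathsf M_{x_{2i-1},x_{2i}}\sigma,\qquad \mathsf N_\rho\sigma:=\prod_{i\le a}\mathsf M_{e_i,x_i}\prod_{i\le b}\mathsf T_{\sqrt{1-r}\,f_i-\sqrt r\,y_i}(\sigma\rho).$$
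Here $\rho\sim\pi$ is a new block with legs $e_i,f_i$. By exchangeability,
$$G_n(k)=\mathbb ED(\mathsf M\sigma),\qquad G_n(k-1)=\mathbb ED(\mathsf T_{y_1}\mathsf M\sigma).\tag{5.2}$$

**Lemma 5.1.** *For fixed $L$, the difference $G_{n+1}(k)-\mathbb ED(\mathsf N_\rho\sigma)$ is bounded uniformly in $b\le k\le bn$. It tends to zero when $k/(bn)\to r$.*

*Proof.* We couple the Haar bases of the two systems.

*Output legs.* Let $A\subset\mathbb R^{bn}\oplus\operatorname{span}(f_i)$ be the uniformly random $k$-dimensional space of kept legs, and let $P_A$ be the projection onto it. Almost surely, $A_0:=A\cap\mathbb R^{bn}$ has dimension $k-b$.

Put $T:=(\langle f_i,P_Af_{i'}\rangle)_{i,i'}$, and regard $f=(f_1,\dots,f_b)$ as a row of vectors. An orthonormal basis of $A\ominus A_0$ is
$$P_Af\,T^{-1/2}=f\,T^{1/2}+y\,(1-T)^{1/2},$$
where $y=(y_1,\dots,y_b)$ is an orthonormal family in $\mathbb R^{bn}\ominus A_0$. The pair $(A_0,y)$ is uniformly distributed, by $O(bn)$-invariance. When $k/(bn)\to r$, we have $T\to r\cdot1$ in probability. This basis is then close to the legs $\sqrt r\,f_i+\sqrt{1-r}\,y_i$ retained by $\mathsf N_\rho$.

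*Measured legs.* Condition on the $L$ unmeasured legs, and let $\Pi_s$ be the projections onto the measurement outcomes. If $\varrho$ is the state before measurement, the deficit afterwards is $\sum_s\tau(\psi(\Pi_s\varrho\Pi_s))$, where $\psi(x)=x\ln x$. Its mean depends only on the individual laws of the $\Pi_s$.

Each $\Pi_s$ corresponds to an orthogonal complex structure $\mathcal J$ on the measured space, and for a Haar basis $\mathcal J$ is uniform. For any fixed leg $e$, the vector $\mathcal Je$ is then uniform in $e^\perp$. Given this vector, $\mathcal J$ is uniform on the orthogonal complement of their span.

We may therefore choose the first $a$ measured pairs $(e_i',x_i')$ successively as follows. The leg $e_i'$ is the normalized projection of $e_i$ orthogonal to all vectors already chosen, including the unmeasured legs. The leg $x_i'$ is uniform among legs orthogonal to these vectors and to $e_i'$. The other pairs form a Haar basis of what remains.

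The $L+2a$ vectors first chosen span a space $Z_1$ containing every $e_i$. In probability, $e_i'-e_i\to0$, and the components of the other $L+a$ vectors along the $e_i$ tend to zero. Gram–Schmidt, starting from the $e_i$, thus moves each of these $L+2a$ vectors by $o(1)$. It turns the $x_i'$ and the unmeasured legs into legs of $\mathbb R^{an}$. Together with the remaining pairs, these form a Haar basis of $\mathbb R^{an}$, by invariance. Call $x_i$ the image of $x_i'$.

*Comparison.* The legs used in the $(n+1)$-block system and those used in $\mathsf N_\rho\sigma$ now differ by an orthogonal transformation of $Z_1\oplus\operatorname{span}(f,y)$, a space of dimension $L+2a+2b$. The two final states have the same marginal on its orthogonal complement, so (F1) gives boundedness.

When $k/(bn)\to r$, the transformation can be chosen to tend to the identity in probability. It is then implemented by a unitary tending to $1$, and (F2) gives convergence. ∎

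*Proof of Proposition 2.5.* Let $k\sim\mathrm{Bin}(bn,r)$ and $k'\sim\mathrm{Bin}(b,r)$ be independent. Set $G_n(k):=G_n(bn)$ for $k>bn$. We split the increment between its two indices:
$$F_{n+1}-F_n=\mathbb E\big[G_{n+1}(k+k')-G_n(k+k')\big]+\mathbb E\big[G_n(k+k')-G_n(k)\big].$$
Shifting $k$ by a bounded amount changes its law by $o(1)$ in total variation. The differences above are bounded by Lemma 5.1 and (F1), outside an exponentially unlikely range of $k$ on which they are $O(n)$. Therefore
$$F_{n+1}-F_n=\mathbb E\big[G_{n+1}(k)-G_n(k)\big]+br\,\mathbb E\big[G_n(k)-G_n(k-1)\big]+o(1).$$
By (5.2) and Lemma 5.1, this equals $\mathbb E\mathcal F(\sigma)+o(1)$, where
$$\mathcal F:=\mathbb E_\rho I_{\mathsf N_\rho}-I_{\mathsf M}+br\big(I_{\mathsf M}-I_{\mathsf T_{y_1}\mathsf M}\big).$$
On a product of sources, the definitions give
$$\mathcal F(\gamma^q\eta^q)=\mathbb E\Psi_\rho(\gamma,\eta)-\frac a2\mu(\gamma,\gamma)-b\,\delta(\eta)+br\,\delta(\eta)=\Phi_\pi(\gamma,\eta).$$
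Theorem 2.3 yields $\limsup_n(F_{n+1}-F_n)\le\sup\Phi_\pi+o_L(1)$. Take Cesàro averages, use (5.1), and let $L\to\infty$. ∎

### 5.4 Proof of Theorem 2.1 and Corollary 2.2

*Proof of Theorem 2.1.* By Propositions 2.4 and 2.5, it suffices to show that
$$\mathbb ES_A=N_A\ln2-\mathcal D_n(2N_A).\tag{5.3}$$
For input states this is immediate, because $U_2$ turns $A$ into a uniformly random subspace of legs.

For gates, the product of the Choi states is $\prod_j(1+ie_jf_j)$ conjugated by the layer. Let $\tilde x_j$ be the image of $x_j$ under the map $e_j\mapsto f_j$. Then $\prod_j(1+ie_jf_j)=\prod_j(1+ix_j\tilde x_j)$. Measuring the $x$-legs in pairs gives
$$\sum_{s\in\{\pm1\}^N}\Pi_s\prod_{j\le N}\big(1-s_j\,i\tilde x_{2j-1}\tilde x_{2j}\big),\qquad \tau(\Pi_s)=2^{-N}.$$
For each $s$, the product is a uniformly random pure Gaussian state, so it has the law of $U_1|0\rangle$. The gates and the discards commute with the measurement. The final deficit is thus the average over $s$ of the deficits of the corresponding subsystem states. This proves (5.3). ∎

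*Proof of Corollary 2.2.* (i) Let $\eta$ be the source without memory. Let $\gamma=1+v\,icd$, with one memory leg $d$ and $0<v<1$. Then $\delta(\eta)=0$, and (3.1) with $g=v^2/z$ gives $\mu(\gamma,\gamma)\le v^4$.

Given the outcome, $\mathsf B_\gamma^e$ replaces $e$ by $\pm vd$. The map $\mathsf S_\eta^f$ multiplies $f$ by $\sqrt r$, up to relabelling. Hence $\Psi_{\rho_G}=D(\tilde\rho)$, where $\tilde\rho$ is obtained from $\rho_G$ by multiplying each monomial by $v$ for every $e$-leg and by $\sqrt r$ for every $f$-leg.

The traceless self-adjoint unitary $Y=ie_1Gf_1G^\dagger$ is the only term of $\rho_G$ that involves $e_1$ and no other $e$-leg. Thus $\tau(\tilde\rho Y)\ge vr^\ell$. Pinsker's inequality gives
$$\Phi_\pi\ge\tfrac12v^2r^{2\ell}-\ell v^4.$$
Choose $v^2=r^{2\ell}/(4\ell)$.

(ii) Cut the chain into blocks of $\ell$ modes, and delete the $O(dN/\ell)$ gates that cross block boundaries. Each deletion conjugates the state before $U_2$ by an even unitary on $O(d)$ legs. It leaves unchanged the marginal on a subspace of $A$ of codimension $O(d)$. By (F1), it changes the entropy by $O(d)$.

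The remaining blocks are i.i.d. An incomplete last block changes the mean by $O_\ell(1)$, since the boundedness argument in Lemma 5.1 applies to any added block of bounded size. Hence the upper and lower limits of $\mathbb ES_A/N$ are both within $O(d^2/\ell)$ of (2.2). Let $\ell\to\infty$. ∎

## Appendix A The formula in the Gaussian case

As a check, take $\ell=1$, $G=1$ and $r\le1/2$. The measurement $\mathsf B_\gamma^{e_i}$ teleports the port of $\gamma$ to $f_i$, up to sign, so $\Psi_\rho=2\delta(\gamma*\eta)$. By (3.2), the supremum over $\eta$ is attained at $\eta=\gamma$. By (3.1),
$$\sup_\eta\Phi_\pi(\gamma,\eta)=\int_1^\infty\Big[\frac12\ln(1-g^2)-r\ln\Big(1-\frac gz\Big)\Big]dz.$$
For each $z$, the integrand is maximized at the smaller root of $(1-r)g^2-zg+r=0$.

This root is the increasing limit of the Green functions of finite chains of legs, with covariance $\sqrt r$ on the link at the port and $\sqrt{r(1-r)}$ on every other link. For $r\le1/2$ these chains are sources.

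Substituting $z=(1-r)g+r/g$ and integrating by parts over $0<g<r/(1-r)$ gives
$$\sup_{\gamma,\eta}\Phi_\pi=r+(1-r)\ln(1-r).$$
Thus (2.2) reduces to (1.1).
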